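\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RH}{\mathcal{R}_{\mathcal{H}}}
\newcommand{\EE}{\mathrm{E}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}[2]{(\mathrm{P}_{#1}^{#2})}
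\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}

\title[The exact range for parabolic Riesz transforms]{$\L^p$ bounds for parabolic Riesz transforms with rough coefficients: The exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cH=\partial_t-\Div_x(A\nabla_x)$ have bounded, elliptic, complex coefficients that are measurable in space and time. We determine all exponents $1<p<\infty$ for which its Riesz transform is bounded on $\L^p$. They form the open interval $(p_-(\cH),q_+(\cH))$ given by resolvent bounds, and outside this interval even the weak type estimate fails. Weak type $(1,1)$ holds for the full transform, half-order time derivative included, if and only if the resolvents are uniformly bounded on $\L^1$. This is the case for real coefficients. We also find the exact range of the reverse inequality. Its lower endpoint is a new critical number, which can be smaller than the Sobolev exponent suggested by the elliptic theory.
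\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The square root of a second-order operator is expected to have the same size as the first-order derivatives from which the operator is built. Consider
\[
\cH=\partial_t-\Div_x(A(x,t)\nabla_x)\quad\text{on }\R^{n+1},\qquad n\ge1,
\]
with bounded, measurable, elliptic and complex coefficients. Its natural gradient is $\D=(\nabla_x,D_t^{1/2})$, and the expectation consists of two inequalities. The first is the $\L^p$ bound for the Riesz transform $\RH=\D\cH^{-1/2}$. The second is the reverse inequality
\begin{equation}\label{eq:reverse}
\|\cH^{1/2}u\|_p\le C\|\D u\|_p\qquad(u\in\Cont_c^\infty(\R^{n+1})).
\end{equation}
Both hold for $p=2$. In this paper we decide, for every such $\cH$ and every $p\in(1,\infty)$, which of them holds.

\subsection{History}

For elliptic operators $L=-\Div(A\nabla)$, the case $p=2$ is the Kato problem, solved in \cite{AHLMT}. Riesz transform bounds below $2$ are due to Duong--McIntosh \cite{DM}, Blunck--Kunstmann \cite{BK} and Hofmann--Martell \cite{HM}. Auscher \cite{Aus} identified the interior of the interval of boundedness as $(p_-(L),q_+(L))$ and proved the reverse inequality down to the Sobolev conjugate of $p_-(L)$; see also \cite{AE}. The link between exponents above $2$ and reverse H\"older estimates for solutions comes from Shen \cite{She} and Auscher--Coulhon \cite{AC}.

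For parabolic operators, the case $p=2$ was settled by Auscher, Egert and Nystr\"om \cite{AEN}, see also \cite{AtEN}. Nystr\"om \cite{Nys} and Ouhabaz \cite{Ouh} treated it under assumptions on the time dependence, and \cite{Ouh} contains $\L^p$ bounds for real autonomous coefficients.

The work closest to ours is that of Baadi, Egert and Kosmala \cite{BEK}. They prove that $\RH$ is $\L^p$ bounded for $p_-(\cH)<p\le2$ and unbounded for $1<p<p_-(\cH)$. They deduce \eqref{eq:reverse} for $2\le p<p_-(\cH^\star)'$, and for real coefficients they show that the spatial part $\nabla_x\cH^{-1/2}$ is of weak type $(1,1)$. Baadi \cite{Baa} has since treated degenerate operators, again with Riesz transform bounds for $p\le2$. The first three open problems in \cite[Section~10]{BEK} ask for the weak type $(1,1)$ of the full transform, for the range above $2$, conjectured there to end at $q_+(\cH)$, and for the range of \eqref{eq:reverse}. We solve these three problems and decide all the endpoints.

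\subsection{Main ideas and contributions}

We show that each inequality is equivalent to a local statement: weak solutions of $\cH$ or $\cH^\star$ have $s$ derivatives in $\L^q$, where $s\in\{1,0,-1\}$. These statements improve themselves, which is why all ranges are open.

The passage from operator bounds to solutions uses a feature without elliptic counterpart. Functions of $\cH$ have kernels $k(t-s)\Gamma(t,s)$, where $\Gamma$ is the propagator and $k$ is a scalar function. Away from $t=s$, the factor $k$ can be divided out by modulations in time. Thus a bound for $\cH^{\pm1/2}$ is a bound for $\Gamma$.

In the other direction, the obstacle is the slow decay $|t|^{-3/2}$ of the kernel of $D_t^{1/2}$, which is handled in \cite{BEK} by stretching annuli in time. We use instead that this tail is integrable, and measure the remainders of a Calder\'on--Zygmund decomposition in $\L^1$. Where $\L^2$ decay is needed, we replace $\D$ by an equivalent operator with smooth symbol.

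\subsection{Main results and strategy}

Put $\cE_\lambda=(1+\lambda^2\cH)^{-1}$ for $\lambda>0$. A family of operators is called $\L^p$ bounded if it is so uniformly in $\lambda$. Following \cite{Aus,BEK}, let $p_-(\cH)$ and $p_+(\cH)$ be the infimum and supremum of those $p\in[1,\infty)$ for which $(\cE_\lambda)$ is $\L^p$ bounded, and let $q_+(\cH)$ be the supremum of those for which $(\lambda\D\cE_\lambda)$ is $\L^p$ bounded. We add a fourth number: $r_-(\cH)$ is the infimum of those $p>1$ for which
\begin{equation}\label{eq:resSob}
\|\cE_\lambda u\|_p\le C\bigl(\|u\|_p+\lambda\|\D u\|_p\bigr)\qquad(\lambda>0,\ u\in\Cont_c^\infty(\R^{n+1})).
\end{equation}
We write $d=n+2$, $1/p_\star=1/p+1/d$ and $1/p^\star=1/p-1/d$.

\begin{thm}\label{thm:main}
Let $\cH$ be as above.
\begin{enumerate}[(1)]
\item \textbf{The Riesz transform:} For $1<p<\infty$, the following are equivalent.
\begin{enumerate}[(a)]
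\item $p_-(\cH)<p<q_+(\cH)$.
\item $\RH$ is $\L^p$ bounded.
\item $\nabla_x\cH^{-1/2}$ is of weak type $(p,p)$.
\item $(\lambda\D\cE_\lambda)$ is $\L^p$ bounded.
\item $(\lambda\nabla_x\cE_\lambda)$ is $\L^p$ bounded.
\end{enumerate}
\item \textbf{The endpoint $p=1$:} $\RH$ is of weak type $(1,1)$ if and only if $\nabla_x\cH^{-1/2}$ is, and if and only if $(\cE_\lambda)$ is $\L^1$ bounded.
\item \textbf{The reverse inequality:} For $1<p<\infty$, each of \eqref{eq:reverse} and \eqref{eq:resSob} holds if and only if $r_-(\cH)<p<p_+(\cH)$.
\item \textbf{Position of the exponents:} We have
\[
p_-(\cH)<2<q_+(\cH),\quad p_+(\cH)\ge\tfrac dn\,q_+(\cH),\quad r_-(\cH)\le\max\{1,p_-(\cH)_\star\}.
\]
\item \textbf{Real coefficients:} If $A$ is real, then $\RH$ is of weak type $(1,1)$ and \eqref{eq:reverse} holds for all $1<p<\infty$.
\item \textbf{Sharpness:} Let $n\ge3$. The supremum of $r_-(\cH)$ over all $\cH$ is $2_{\star\star}=\frac{2d}{d+4}$. There are operators with $r_-(\cH)=1<p_-(\cH)_\star$.
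\end{enumerate}
\end{thm}

In particular, the two-sided estimate $\|\cH^{1/2}u\|_p\simeq\|\D u\|_p$ holds for $p_-(\cH)<p<q_+(\cH)$. By (6), the Sobolev conjugate of $p_-(\cH)$ is not the exact threshold for \eqref{eq:reverse}.

Section~\ref{S2} collects the $\L^2$ theory. Section~\ref{S3} introduces the three properties of solutions and proves that they are open conditions. Section~\ref{S4} derives decay estimates from them, and Section~\ref{S5} contains two abstract criteria. Necessary conditions are proved in Section~\ref{S6} and sufficient conditions in Section~\ref{S7}. Parts (5) and (6) are the subject of Sections~\ref{S8} and \ref{S9}. The results of \cite{BEK} are used only for the examples.

\subsection{Notation}

\begin{enumerate}[label=$\blacklozenge$]
\item For $X=(x,t)$ let $\|X\|=\max(|x|_\infty,|t|^{1/2})$, $\langle X\rangle=1+\|X\|$ and $\delta_rX=(rx,r^2t)$. Cubes are the sets $\Delta_r(X)=\{Y:\|Y-X\|<r\}$, and $\Delta_r=\Delta_r(0)=Q_r\times(-r^2,r^2)$.
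\item $(\eta_k)_{k\in\Z^{n+1}}$ is a partition of unity with $\eta_k=\eta_0(\cdot-k)$ and $\eta_0\in\Cont_c^\infty(\Delta_1)$.
\item $\rho\in\Cont_c^\infty(\Delta_1)$ is even, non-negative and of integral $1$. We put $\rho_r=r^{-d}\rho\circ\delta_{1/r}$.
\item Strong and weak type $(p,p)$ bounds refer to functions in $\L^p\cap\L^2$.
\end{enumerate}

\section{The parabolic operator: \texorpdfstring{$\L^2$}{L2} theory and the evolution semigroup}\label{S2}

\subsection{Parabolic Sobolev norms}

Let $D_t^{1/2}$ and $\Lambda$ be the Fourier multipliers with symbols $|\tau|^{1/2}$ and $(|\xi|^4+\tau^2)^{1/4}$. Put
\[
\|u\|_{1,p}=\|u\|_p+\|\D u\|_p,\qquad \EE=\{u\in\L^2:\|u\|_{1,2}<\infty\}.
\]
The Marcinkiewicz multiplier theorem gives $\|\Lambda u\|_p\simeq\|\D u\|_p$ for $1<p<\infty$. With $\cH_0=\partial_t-\Delta_x$, it also shows that $\Lambda\cH_0^{-1}\Lambda$, $\Lambda(1+\cH_0)^{-1}$ and $\Lambda(1+\cH_0)^{-1}\Lambda$ are $\L^p$ bounded.

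The symbol of $\Lambda$ is homogeneous and smooth off the origin. Hence the kernel of $\Lambda$ is $O(\|X\|^{-d-1})$ off the origin, and the kernel $\cK$ of $\Lambda^{-1}$ is smooth there and homogeneous of degree $1-d$. Fractional integration yields $\|u\|_{p^\star}\lesssim\|\D u\|_p$ for $1<p<d$. We also use the formula
\begin{equation}\label{eq:Dt}
D_t^{1/2}u(x,t)=c\int_\R\frac{u(x,t)-u(x,s)}{|t-s|^{3/2}}\dd s.
\end{equation}

\begin{lem}\label{lem:spaces}
Let $u\in\EE$ and $1\le p\le q<\infty$.
\begin{enumerate}[(i)]
\item $\|\eta u\|_{1,p}\lesssim\|\eta\|_{\Cont^1}\|u\|_{1,p}$ and $\sum_k\|\eta_ku\|_{1,p}^p\lesssim\|u\|_{1,p}^p$.
\item If $u$ is supported in $\Delta_1$ and $R\ge2$, then
\[
\|\D u\|_{\L^1(\Delta_R^c)}\lesssim R^{-1}\|u\|_1,\quad \|u\|_{1,p}\lesssim\|u\|_{1,q},\quad \|\langle X\rangle^{\frac{d+1}2}\Lambda u\|_2\lesssim\|u\|_{1,2}.
\]
\item If $p>1$, then $\|u-\rho_r*u\|_p\lesssim r\|\D u\|_p$.
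\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Dt}, both $\|\eta\|_{\Cont^1}^{-1}|[D_t^{1/2},\eta]u|$ and $\sum_k|[D_t^{1/2},\eta_k]u|$ are dominated by the convolution in time of $|u|$ with the integrable function $C\min(|t|^{-1/2},|t|^{-3/2})$. This gives (i). For (ii), use H\"older's inequality on $\Delta_2$. Outside $\Delta_2$ we have $|\D u(x,t)|\lesssim|t|^{-3/2}\int|u(x,s)|\dd s$, which vanishes unless $x\in Q_1$, and $|\Lambda u|\lesssim\langle X\rangle^{-d-1}\|u\|_1$. For (iii) we may take $r=1$. Then $u-\rho*u=(\cK-\rho*\cK)*\Lambda u$, and this kernel is integrable since $\rho$ is even.
\end{proof}

\subsection{The operator and its square root}

We assume $|A|\le M$ and $\operatorname{Re}(A\xi\cdot\bar\xi)\ge\nu|\xi|^2$ for all $\xi\in\mathbb C^n$, where $\nu>0$. With the Hilbert transform $H_t$ in time, $\cH:\EE\to\EE^\star$ is given by
\begin{equation}\label{eq:form}
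\langle\cH u,\varphi\rangle=\langle H_tD_t^{1/2}u,D_t^{1/2}\varphi\rangle+\langle A\nabla_xu,\nabla_x\varphi\rangle.
\end{equation}
Reversing time turns $\cH^\star=-\partial_t-\Div_x(A^\star\nabla_x)$ into an operator of the same class, so every result below applies to $\cH^\star$ as well.

\begin{thm}[{\cite[Theorem 2.6]{AEN}, \cite[Theorem 1.1]{AtEN}}]\label{thm:Kato}
The part of $\cH$ in $\L^2$ is injective and $m$-accretive. Its square root has domain $\EE$, and $\|\cH^{1/2}u\|_2\simeq\|\D u\|_2$.
\end{thm}

Let $\dot\EE\subset\L^{2^\star}$ be the completion of $\EE$ for the norm $\|\D\cdot\|_2$. Then $\cH^{1/2}$ and $\Lambda$ extend to isomorphisms $\dot\EE\to\L^2$. We have $\langle\cH u,\varphi\rangle=\langle\cH^{1/2}u,(\cH^\star)^{1/2}\varphi\rangle$ on $\dot\EE$, so that $\cH:\dot\EE\to\dot\EE^\star$ is an isomorphism. The operators
\[
\RH=\D\cH^{-1/2},\qquad T_\cH=\cH^{1/2}\Lambda^{-1}
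\]
are bounded on $\L^2$, and $T_\cH$ is invertible there. If $T_\cH$ is $\L^p$ bounded, then \eqref{eq:reverse} holds, even for all $u\in\dot\EE$ with $\D u\in\L^p$.

A \emph{rescaling} of $\cH$ is an operator with coefficients $A(Y+\delta_r\,\cdot)$. All conditions in Theorem~\ref{thm:main} pass to rescalings with the same constants. We therefore work at unit scale. Implicit constants may depend on $n$, $M$, $\nu$, the exponents and the constants in the hypotheses, but never on the rescaling.

\subsection{Weak solutions}

Let $U$ be open and $h\in\L^2(U)$. A weak solution of $\cH v=h$ in $U$ is a distributional solution with $v\in\L^2(U)$ and $\nabla_xv\in\L^2_{\rm loc}(U)$. The word \emph{solution} alone refers to $h=0$. For $\eta\in\Cont_c^\infty(U)$, Caccioppoli's inequality and the embedding $\L^2_t\mathrm H^1_x\cap\mathrm H^1_t\mathrm H^{-1}_x\subset\EE$ give
\begin{equation}\label{eq:Cacc}
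\|\eta v\|_{1,2}+\sup_t\|(\eta v)(t)\|_2\le C\bigl(\|v\|_{\L^2(U)}+\|h\|_{\L^2(U)}\bigr).
\end{equation}
Here $C$ depends on $\|\eta\|_{\Cont^1}$ and on a lower bound for the distance from the support of $\eta$ to $\partial U$.

Solutions in $\Delta_2$ satisfy
\begin{equation}\label{eq:Poinc}
\inf_{c\in\mathbb C}\|v-c\|_{\L^2(\Delta_2)}\lesssim\|\nabla_xv\|_{\L^2(\Delta_2)}.
\end{equation}
Indeed, by the equation, the time derivative of a smooth spatial average of $v$ is bounded by $C\|\nabla_xv(t)\|_{\L^2(Q_2)}$, and Poincar\'e's inequality in $x$ does the rest. Finally, there is $q>2$ such that
\begin{equation}\label{eq:GS}
\|\nabla_xv\|_{\L^q(\Delta_1)}\lesssim\|\nabla_xv\|_{\L^{1/2}(\Delta_2)}
\end{equation}
for solutions in $\Delta_2$. With $\L^2$ on the right this is the theorem of Giaquinta--Struwe \cite{GS}. As usual, the exponent on the right of such an inequality can be lowered when it holds on all subcubes \cite{IN}.

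\subsection{The evolution semigroup}

By Lions' theorem \cite{Lio}, the problem $\cH w=h+\Div_xh'$ for $t>s$, $w(s)=g$, has a unique energy solution for square integrable data. Let $\vartheta\le0$ be a $1$-Lipschitz function on $\R^n$. Testing with $\e^{2\vartheta}w$ and applying Gronwall's lemma gives
\begin{equation}\label{eq:Gaffney}
\sup_{s<t<s+20}\|\e^\vartheta w(t)\|_2\lesssim\|\e^\vartheta g\|_2+\|\e^\vartheta(|h|+|h'|)\|_{\L^2(\R^n\times(s,s+20))}.
\end{equation}
For $h=0$, $h'=0$ we write $w(t)=\Gamma(t,s)g$. The adjoints $\Gamma(t,s)^\star$ propagate $\cH^\star$ backwards in time.

The formula $f\mapsto\Gamma(t,t-\sigma)f(t-\sigma)$ defines a contraction semigroup on $\L^2(\R^{n+1})$, an idea of Howland \cite{How}. By Duhamel's formula, its Laplace transform is the resolvent of $\cH$. Hence it is $\e^{-\sigma\cH}$. For $k\in\L^1(0,\infty)$ we put
\begin{equation}\label{eq:calc}
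k[\cH]f=\int_0^\infty k(\sigma)\e^{-\sigma\cH}f\dd\sigma,\quad\text{so that}\quad k[\cH]f(t)=\int_{-\infty}^tk(t-s)\Gamma(t,s)f(s)\dd s.
\end{equation}
If $f$ has compact support in time, the second formula makes sense for locally integrable $k$. The choice $k(\sigma)=\e^{-\sigma}$ gives $\cE_1$. The choice $k=1$ gives the forward solution operator, which we call $\cG$. For $\psi\in\Cont_c^\infty(0,\infty)$ we have $\cH\psi[\cH]=\psi'[\cH]$.

Fix a real $\omega\in\Cont_c^\infty(1/4,4)$ with $\sum_{\lambda\in2^\Z}\omega(\sigma/\lambda^2)=1$ for $\sigma>0$. Then
\begin{equation}\label{eq:dyadic}
k[\cH]=\sum_{\lambda\in2^\Z}\lambda^2\bigl(k(\lambda^2\cdot)\,\omega\bigr)[\lambda^2\cH].
\end{equation}
Fix also a real $\phi\in\Cont_c^\infty(1,2)$ with $\int\phi=1$ and $\int\sigma^m\phi=0$ for $1\le m\le d$. Let
\[
k_0(\sigma)=(\pi\sigma)^{-1/2}\one_{\sigma>0},\qquad \kappa=k_0-k_0*\phi.
\]
The function $\kappa$ is smooth on $(0,\infty)$ and equals $k_0$ on $(0,1]$. By Taylor's formula, $|\kappa^{(m)}(\sigma)|\lesssim\sigma^{-d-3/2-m}$ for $\sigma\ge1$. Thus \eqref{eq:dyadic} takes the form
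\begin{equation}\label{eq:kappa}
\kappa[\cH]=\sum_{\lambda\in2^\Z}\lambda\psi_\lambda[\lambda^2\cH],\qquad \psi_\lambda\in\Cont_c^\infty(1/4,4),\quad\|\psi_\lambda\|_{\Cont^3}\lesssim\min(1,\lambda^{-2d-2}).
\end{equation}

\begin{lem}\label{lem:roots}
\begin{enumerate}[(i)]
\item $\kappa[\cH]$ maps $\L^2$ into $\EE$, and $\cH^{1/2}\kappa[\cH]=1-\phi[\cH]$.
\item Let $f\in\Cont_c^\infty(\R^{n+1})$. Then $\nabla_x\cH^{-1/2}f=\nabla_xk_0[\cH]f$. At times later than the support of $f$ we have $\cH^{1/2}f=k_0'[\cH]f$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eps>0$ we have $(\eps+\cH)^{-1/2}=(\e^{-\eps\cdot}k_0)[\cH]$. Therefore
\[
(\eps+\cH)^{1/2}(\e^{-\eps\cdot}\kappa)[\cH]=1-(\e^{-\eps\cdot}\phi)[\cH].
\]
The difference $(\eps+\cH)^{1/2}-\cH^{1/2}$ has norm $O(\eps^{1/2})$, see \cite[Section~3.1]{Haa}, and $\cH^{1/2}$ is closed. Letting $\eps\to0$ proves (i).

As $r\to\infty$, the operators $\phi[r^2\cH]$ tend strongly to $0$, since this is clear on the dense range of $\cH$. Put $\kappa_r=r^{-1}\kappa(r^{-2}\cdot)$. By (i) for $r^2\cH$, we obtain $\RH f=\lim\D\kappa_r[\cH]f$ and $\cH^{1/2}f=\lim\cH\kappa_r[\cH]f$ in $\L^2$. Now $\kappa_r=k_0$ on $(0,r^2]$. So on any bounded time interval $\kappa_r[\cH]f=k_0[\cH]f$ for large $r$, and (ii) follows from \eqref{eq:calc}.
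\end{proof}

\section{Three regularity properties of weak solutions}\label{S3}

\begin{defn}\label{def:P}
Let $s\in\{1,0,-1\}$ and $2\le q<\infty$. For $s=0$ we also allow $q=\infty$. Put
\[
(D,\|\cdot\|_Z)=\begin{cases}(\nabla_x,\|\cdot\|_{q'})&\text{if }s=1,\\(\mathrm{Id},\|\cdot\|_{q'})&\text{if }s=0,\\(\mathrm{Id},\|\cdot\|_{1,q'})&\text{if }s=-1.\end{cases}
\]
We say that $\cH$ has $\PP sq$ if there is $C$ such that
\[
|\langle Dv,g\rangle|\le C\|v\|_{\L^2(\Delta_2)}\|g\|_Z\qquad(g\in\Cont_c^\infty(\Delta_1))
\]
for all solutions $v$ in $\Delta_2$ of all rescalings of $\cH$. We denote by $\pi_s(\cH)$ the supremum of these $q$.
\end{defn}

Thus $\PP1q$ bounds $\|\nabla_xv\|_{\L^q(\Delta_1)}$, and $\PP0q$ bounds $\|v\|_{\L^q(\Delta_1)}$. By covering and Lemma~\ref{lem:spaces}(i), the pair $(\Delta_1,\Delta_2)$ may be replaced by any compact set with non-empty interior and any bounded neighbourhood of it. By mollification, we may use compactly supported $g\in\L^2$ if $s\geq0$, and compactly supported $g\in\EE$ if $s=-1$. Lemma~\ref{lem:spaces}(ii) and H\"older's inequality show that $\PP sq$ passes to smaller $q$.

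\begin{lem}\label{lem:impl}
\begin{enumerate}[(i)]
\item $\PP1q$ implies $\PP0{qd/n}$.
\item $\PP0q$ implies $\PP{-1}{\tilde q}$ whenever $2\le\tilde q<\infty$ and $1/\tilde q\ge1/q-1/d$.
\end{enumerate}
\end{lem}

\begin{proof}
The Gagliardo--Nirenberg inequality on $Q_1$ reads
\[
\|v(t)\|_{qd/n}^{qd/n}\lesssim\bigl(\|\nabla_xv(t)\|_q+\|v(t)\|_2\bigr)^q\|v(t)\|_2^{2q/n}.
\]
Integrating in $t$ and using \eqref{eq:Cacc} gives (i). In (ii), Sobolev's inequality gives $\|g\|_{q'}\lesssim\|g\|_{1,\tilde q'}$ for $g\in\Cont_c^\infty(\Delta_1)$.
\end{proof}

The property with $s=-1$ is a growth condition on the local averages
\[
W_rv(X)=\Bigl(\fint_{\Delta_r(X)}|v|^2\Bigr)^{1/2}.
\]

\begin{prop}\label{prop:W}
Let $2<q<\infty$. Then $\cH$ has $\PP{-1}q$ if and only if there are $C,\eps>0$ such that
\begin{equation}\label{eq:W}
\|W_rv\|_{\L^q(\Delta_1)}\le Cr^{\eps-1}\|v\|_{\L^2(\Delta_5)}\qquad(0<r\le1)
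\end{equation}
for all solutions in $\Delta_5$ of all rescalings of $\cH$. In this case, $\cH$ has $\PP{-1}{\tilde q}$ for some $\tilde q>q$.
\end{prop}

\begin{proof}
Put $r_l=4^{-l}$ and $c_l=r_l\|W_{r_l}v\|_{\L^q(\Delta_1)}$.

\emph{Step 1: $\PP{-1}q$ implies}
\begin{equation}\label{eq:sumc}
\sum_{l\ge0}c_l^q\lesssim\|v\|_{\L^2(\Delta_5)}^q.
\end{equation}
By Lemma~\ref{lem:spaces}(iii) and the rescaled form of \eqref{eq:Cacc}, there is a small $\gamma\in(0,1)$ such that $W_{r_l}(v-\rho_{\gamma r_l}*v)\le W_{r_{l-1}}v$ on $\Delta_1$ for all $l\ge1$. Take $\eta\in\Cont_c^\infty(\Delta_3)$ with $\eta=1$ on $\Delta_2$. Jensen's inequality gives
\[
c_l\le\tfrac14c_{l-1}+r_l\|\rho_{\gamma r_l}*(\eta v)\|_q.
\]
By $\PP{-1}q$ and the Hahn--Banach theorem, $\eta v=h_0+\D^\star h$ with $\|h_0\|_q+\|h\|_q\lesssim\|v\|_{\L^2(\Delta_5)}$. The map $h\mapsto(r_l\,\rho_{\gamma r_l}*\D^\star h)_l$ is bounded from $\L^q$ to $\ell^q(\L^q)$. For $q=2$ this is Plancherel's theorem, for $q=\infty$ it holds because $\D\rho\in\L^1$, and in between we interpolate. The contribution of $h_0$ is a geometric series, and $c_0\lesssim\|v\|_{\L^2(\Delta_2)}$. This proves \eqref{eq:sumc}.

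\emph{Step 2: From \eqref{eq:sumc} to \eqref{eq:W} by hole filling.}
Let $m\ge0$ and $Y\in\Delta_1$. We apply \eqref{eq:sumc} to $v(Y+\delta_{r_{m+2}}\,\cdot)$. Since $5r_{m+2}\le r_m$, we get
\[
\sum_{l\ge m+2}r_l^q\fint_{\Delta_{r_{m+2}}(Y)}(W_{r_l}v)^q\lesssim r_m^q\,W_{r_m}v(Y)^q.
\]
Integrate over $Y\in\Delta_1$ and use that $|\Delta_r(X)\cap\Delta_1|\gtrsim|\Delta_r|$ for $X\in\Delta_1$ and $r\le1$. The result is $\sum_{l\ge m+2}c_l^q\le Cc_m^q$. The finite tails $S_m=\sum_{l\ge m}c_l^q$ thus satisfy $S_{m+2}\le C(S_m-S_{m+2})$, that is, $S_{m+2}\le\frac C{C+1}S_m$. They decay geometrically, which is \eqref{eq:W}.

\emph{Step 3: \eqref{eq:W} implies $\PP{-1}{\tilde q}$ for some $\tilde q>q$.}
Let $\|v\|_{\L^2(\Delta_5)}=1$. Interpolating \eqref{eq:W} with the trivial bound $W_rv\lesssim r^{-d/2}$, we find $\tilde q>q$ with $\|W_rv\|_{\L^{\tilde q}(\Delta_1)}\lesssim r^{\eps/2-1}$. For $g\in\Cont_c^\infty(\Delta_{1/2})$ we have
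\[
\langle v,g\rangle=\langle\rho_{r_1}*v,\rho_{r_1}*g\rangle+\sum_{l\ge1}\bigl\langle(\rho_{r_{l+1}}+\rho_{r_l})*v,(\rho_{r_{l+1}}-\rho_{r_l})*g\bigr\rangle.
\]
In the $l$th term, the first entry is dominated by $W_{r_l}v$. The second is supported in $\Delta_1$ and has $\L^{\tilde q'}$ norm at most $Cr_l\|\D g\|_{\tilde q'}$ by Lemma~\ref{lem:spaces}(iii). Hence $|\langle v,g\rangle|\lesssim\sum_lr_l^{\eps/2}\|g\|_{1,\tilde q'}$.
\end{proof}

\begin{thm}\label{thm:open}
Let $s\in\{1,0,-1\}$. Then $\pi_s(\cH)>2$, and for $2\le q<\infty$ the operator $\cH$ has $\PP sq$ if and only if $q<\pi_s(\cH)$.
\end{thm}

\begin{proof}
We have $\pi_1>2$ by \eqref{eq:GS} and \eqref{eq:Cacc}, and $\pi_{-1}\ge\pi_0\ge\pi_1$ by Lemma~\ref{lem:impl}. It remains to see that $\PP sq$ with $q>2$ implies $\PP s{\tilde q}$ for some $\tilde q>q$. For $s=-1$ this is Proposition~\ref{prop:W}. For $s=0$, the property says that $f=|v|$ satisfies
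\begin{equation}\label{eq:RH}
\Bigl(\fint_{\Delta_r(X)}f^q\Bigr)^{1/q}\le C\Bigl(\fint_{\Delta_{2r}(X)}f^2\Bigr)^{1/2}
\end{equation}
whenever $v$ is a solution in $\Delta_{2r}(X)$. For $s=1$, the same holds with $f=|\nabla_xv|$, by applying the property to $v-c$ and using \eqref{eq:Poinc}. Gehring's lemma \cite{GS}, \cite[Theorem 3.22]{BB} increases the exponent $q$ in \eqref{eq:RH}. For $s=1$ we then return to $\PP1{\tilde q}$ by \eqref{eq:Cacc}.
\end{proof}

\section{Space-time decay}\label{S4}

The three properties give exponential decay for the dyadic pieces in \eqref{eq:dyadic}.

\begin{prop}\label{prop:decay}
Let $\psi\in\Cont_c^\infty(1/4,4)$ be real with $\|\psi\|_{\Cont^2}\le1$. Let $k,l\in\Z^{n+1}$ and let $g\in\L^2$ be supported in $\Delta_1(l)$.
\begin{enumerate}[(i)]
\item Suppose that $\cH^\star$ has $\PP sq$ with $s\in\{0,-1\}$, and let $Z$ be as in Definition~\ref{def:P}. If $s=-1$, assume $g\in\EE$. Then
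\[
\|\eta_k\psi[\cH]g\|_{1,2}\lesssim\e^{-|k-l|}\|g\|_Z.
\]
\item If $\cH$ has $\PP1q$, then $\|\nabla_x\psi[\cH]g\|_{\L^q(\Delta_1(k))}\lesssim\e^{-|k-l|}\|g\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $k'$, $l'$ for the spatial components. The function $\psi[\cH]g$ vanishes on $\Delta_2(k)$ if the time components differ by more than $9$. So it suffices to obtain the factor $\e^{-|k'-l'|}$.

For (i), let $f\in\L^2$ be supported in $\Delta_2(k)$ and put $v_t(\cdot,\sigma)=\Gamma(t,\sigma)^\star f(t)$. This is a solution of $\cH^\star$ for $\sigma<t$. By \eqref{eq:calc},
\[
\langle\psi[\cH]g,f\rangle=\int_\R\langle\psi(t-\cdot)g,v_t\rangle\dd t.
\]
The function $\psi(t-\cdot)g$ is supported in $\overline{Q_1(l')}\times[t-4,t-\frac14]$ and its $Z$ norm is at most $C\|g\|_Z$. Property $\PP sq$ and \eqref{eq:Gaffney} with $\vartheta=-\operatorname{dist}(\cdot,Q_2(l'))$ give
\[
|\langle\psi(t-\cdot)g,v_t\rangle|\lesssim\|g\|_Z\|v_t\|_{\L^2(Q_2(l')\times(t-5,t))}\lesssim\e^{-|k'-l'|}\|g\|_Z\|f(t)\|_2.
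\]
Hence $\|\psi[\cH]g\|_{\L^2(\Delta_2(k))}\lesssim\e^{-|k-l|}\|g\|_Z$. The same bound holds for $\psi'[\cH]g=\cH\psi[\cH]g$, and \eqref{eq:Cacc} completes the proof of (i).

For (ii), write $\psi[\cH]g=\int\psi(\cdot-\sigma)w_\sigma\dd\sigma$ with $w_\sigma=\Gamma(\cdot,\sigma)g(\sigma)$. By $\PP1q$ and \eqref{eq:Gaffney}, the $\L^q$ norm of $\nabla_xw_\sigma$ on $Q_1(k')\times(\sigma+\frac14,\sigma+4)$ is at most $C\e^{-|k'-l'|}\|g(\sigma)\|_2$. Now apply Minkowski's inequality.
\end{proof}

\begin{cor}\label{cor:res}
\begin{enumerate}[(i)]
\item If $1\le p<2$ and $\cH^\star$ has $\PP0{p'}$, then $(\cE_\lambda)$ and $(\lambda\nabla_x\cE_\lambda)$ are $\L^p$ bounded.
\item If $1<p<2$ and $\cH^\star$ has $\PP{-1}{p'}$, then \eqref{eq:resSob} holds.
\item If $2<p<\infty$ and $\cH$ has $\PP1p$, then $(\lambda\nabla_x\cE_\lambda)$ is $\L^p$ bounded.
\item If $1<p<\infty$ and $(\lambda\nabla_x\cE_\lambda)$ is $\L^p$ bounded, then so is $(\lambda\D\cE_\lambda)$.
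\end{enumerate}
\end{cor}

\begin{proof}
Split $g=\sum_l\eta_lg$ and combine Proposition~\ref{prop:decay} with H\"older's inequality on unit cubes, Young's inequality on $\ell^p(\Z^{n+1})$ and Lemma~\ref{lem:spaces}(i). After rescaling, we obtain for all $\mu>0$ that
\begin{align*}
\|\psi[\mu^2\cH]g\|_p&\lesssim\|g\|_p&&\text{in case (i)},\\
\|\psi[\mu^2\cH]g\|_p&\lesssim\|g\|_p+\mu\|\D g\|_p&&\text{in case (ii)},\\
\|\nabla_x\psi[\mu^2\cH]g\|_p&\lesssim\mu^{-1}\|g\|_p&&\text{in cases (i) and (iii)}.
\end{align*}
By \eqref{eq:dyadic}, $\cE_1=\sum_{\mu\in2^\Z}\mu^2(\e^{-\mu^2\cdot}\omega)[\mu^2\cH]$, where $\|\e^{-\mu^2\cdot}\omega\|_{\Cont^2}\lesssim(1+\mu)^{-4}$. Summation gives (i)--(iii) for $\lambda=1$, and rescaling gives them for all $\lambda$.

For (iv), note that $u=\cE_1f$ solves $(1+\cH_0)u=f+\Div_x((A-I)\nabla_xu)$. Hence $\|\D u\|_p\lesssim\|f\|_p+\|\nabla_xu\|_p$.
\end{proof}

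\section{Two boundedness criteria}\label{S5}

\subsection{A weak type criterion}

The first criterion is a variant of those in \cite{DM,BK,HM}. We include the proof because it matters that the remainder is measured in $\L^1$. Rescalings of an operator $T$ are its conjugates by the maps $f\mapsto f(Y+\delta_r\,\cdot)$.

\begin{prop}\label{prop:CZ}
Let $1\le p<2$ and let $T$ be linear and $\L^2$ bounded. Suppose that for every rescaling $\tilde T$ of $T$ and every bounded $b$ supported in $\Delta_1$ with $\|b\|_p\le1$ there is $h$ such that
\[
\|\langle X\rangle^{\frac{d+1}2}h\|_2+\|\tilde T(b-h)\|_{\L^1(\Delta_8^c)}\le C.
\]
Then $T$ is of weak type $(p,p)$.
\end{prop}

\begin{proof}
By density, let $f$ be a finite linear combination of indicators of parabolic dyadic cubes. Given $\alpha>0$, let $B_i$ be the finitely many maximal dyadic cubes with $\fint_{B_i}|f|^p>\alpha^p$. Write $f=g+\sum b_i$ with $b_i=\one_{B_i}f$. Then
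\[
\|g\|_2^2\le\alpha^{2-p}\|f\|_p^p,\qquad \|b_i\|_p^p\le2^d\alpha^p|B_i|,\qquad\sum_i|B_i|\le\alpha^{-p}\|f\|_p^p.
\]
Enclose $B_i$ in a cube $\Delta_{r_i}(Y_i)$ with $r_i^d=|B_i|$. Let $h_i$ be the function that the hypothesis associates with $b_i$ after rescaling and normalization.

Let $\mathrm M$ be the parabolic maximal operator. On $\Delta_1$ we have $\int\langle X\rangle^{-d-1}|\varphi|^2\lesssim\mathrm M(|\varphi|^2)$. So the inequalities of Cauchy--Schwarz and Kolmogorov yield
\[
\sum_i\int|h_i\varphi|\lesssim\alpha\sum_i\int_{B_i}\mathrm M(|\varphi|^2)^{1/2}\lesssim\alpha\Bigl(\sum_i|B_i|\Bigr)^{1/2}\|\varphi\|_2.
\]
Therefore $\|T(g+\sum h_i)\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p$. Outside the set $\bigcup\Delta_{8r_i}(Y_i)$, whose measure is at most $C\sum|B_i|$, the function $\sum T(b_i-h_i)$ has $\L^1$ norm at most $C\alpha\sum|B_i|$. Chebyshev's inequality concludes the proof.
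\end{proof}

\subsection{From weak to strong lower bounds}

The second criterion will exclude weak type at $q_+(\cH)$. Its proof uses a commutator estimate of the kind introduced by Jawerth, Rochberg and Weiss \cite{JRW}.

\begin{prop}\label{prop:weakstrong}
Let $2<q<q_1<\infty$ and let $T$ be linear and bounded on $\L^2$ and on $\L^{q_1}$. If $\|F\|_{\L^{q,\infty}}\le C_0\|TF\|_q$ for all $F\in\L^2\cap\L^q$, then $\|F\|_q\le C\|TF\|_q$ for all such $F$. For fixed $T$ and $C_0$, the constant $C$ is locally uniform in $q\in(2,q_1)$.
\end{prop}

\begin{proof}
For $j\in\Z$ let $F_j=F\one_{\{2^j\le|F|<2^{j+1}\}}$, and put
\[
\Theta=\sum_j\bigl(2^{j(q-2)}|TF_j|^2+2^{j(q-q_1)}|TF_j|^{q_1}\bigr).
\]
Then $\int\Theta\lesssim\|F\|_q^q$. At a point where $0<\Theta<\infty$, choose $i\in\Z$ with $2^{iq}\le\Theta<2^{(i+1)q}$. The two terms in $\Theta$ give
\[
|TF_j|\lesssim2^i\min\bigl(2^{(i-j)(q-2)/2},2^{(j-i)(q_1-q)/q_1}\bigr),\quad\text{so}\quad\sum_j|i-j|\,|TF_j|\lesssim\Theta^{1/q}.
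\]

For an integer $N\ge1$ and $m\in\Z$ let $\chi_m(j)=(1-|j/N-m|)_+$ and $F^m=\sum_j\chi_m(j)F_j$. We have $\sum_m\chi_m(j)=1$ and $\sum_m|\chi_m(j)-\chi_m(i)|\le2|i-j|/N$. From
\[
TF^m=\chi_m(i)TF+\sum_j(\chi_m(j)-\chi_m(i))TF_j
\]
we get $\sum_m|TF^m|\le|TF|+CN^{-1}\Theta^{1/q}$ almost everywhere.

Each $F^m$ is a sum of at most $2N$ disjointly supported pieces, and each piece has constant modulus up to a factor $2$. Hence $\|F^m\|_q^q\lesssim N\|F^m\|_{\L^{q,\infty}}^q$. At any point at most two of the $F^m$ are non-zero. Altogether,
\[
\|F\|_q^q\lesssim\sum_m\|F^m\|_q^q\lesssim N\sum_m\|TF^m\|_q^q\lesssim N\|TF\|_q^q+N^{1-q}\|F\|_q^q.
\]
For large $N$ the last term can be absorbed.
\end{proof}

\section{The critical numbers}\label{S6}

The key to all necessary conditions is that $\PP sq$ can be tested on solutions generated by smooth data in the past.

\begin{lem}\label{lem:test}
Let $s$, $q$, $D$, $Z$ be as in Definition~\ref{def:P}. Suppose that for each $L\ge1$ there is $C_L$ such that, for all rescalings of $\cH$,
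\[
|\langle D\cG\Div_xF,g\rangle|\le C_L\|F\|_{\Cont^2}\|g\|_Z
\]
whenever $F\in\Cont_c^\infty(Q_L\times(-8,-5))^n$ and $g\in\Cont_c^\infty(\Delta_1)$. Then $\cH$ has $\PP sq$.
\end{lem}

\begin{proof}
\emph{Step 1: Approximation.} Let $N\ge8$ and let $v$ be a solution in $\Delta_N$ with $\|v\|_{\L^2(\Delta_N)}=1$. We claim that
\begin{equation}\label{eq:split}
v=\cG\Div_xF+v'\ \text{ in }\Delta_2,\qquad\|v'\|_{\L^2(\Delta_2)}\le C\e^{-N},
\end{equation}
where $F$ is as in the statement, with $L$ and $\|F\|_{\Cont^2}$ bounded in terms of $N$, and $C$ does not depend on $N$. Note that $v'$ is then a solution in $\Delta_2$.

Take a smooth $\theta(t)$ equal to $0$ for $t\le-7$ and to $1$ for $t\ge-6$. Take $\zeta\in\Cont_c^\infty(Q_{N-2})$ equal to $1$ on $Q_{N-3}$, with $\|\zeta\|_{\Cont^1}\lesssim1$. For $t<4$ we have
\[
\cH(\theta\zeta v)=f-\theta A\nabla_xv\cdot\nabla_x\zeta-\Div_x(\theta vA\nabla_x\zeta),\qquad f=\theta'\zeta v.
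\]
By \eqref{eq:Cacc}, $\|f\|_{1,2}\lesssim1$ and $\|\theta A\nabla_xv\cdot\nabla_x\zeta\|_{\L^2(\{t<4\})}\lesssim1$. Since $\nabla_x\zeta=0$ for $|x|<N-3$, the estimate \eqref{eq:Gaffney} with $\vartheta=-|x|$ gives $\|v-\cG f\|_{\L^2(\Delta_2)}\lesssim\e^{-N}$.

Next put $f_1=\rho_{\e^{-N}}*f$, so that $\|f-f_1\|_2\lesssim\e^{-N}$ by Lemma~\ref{lem:spaces}(iii). Let $\beta_R$ be a standard mollifier on $\R^n$ at scale $R$, and let $f_2=\beta_R*_xf_1$. Young's inequality gives $\|f_2\|_2\lesssim(N/R)^{n/2}$, which is at most $\e^{-N}$ for a suitable $R=R(N)$. Moreover,
\[
f_1-f_2=\Div_xF,\qquad F(x,t)=\int_{\R^n}\int_0^1\beta_R(y)\,y\,f_1(x-\sigma y,t)\dd\sigma\dd y.
\]
Thus $\|f-\Div_xF\|_2\lesssim\e^{-N}$, and \eqref{eq:split} follows from \eqref{eq:Gaffney}.

\emph{Step 2: Iteration.} Call $(a,b)$ admissible if
\[
|\langle Dv,g\rangle|\le\|v\|_{\L^2(\Delta_2)}\bigl(a\|g\|_Z+b\|g\|_2\bigr)
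\]
for all solutions in $\Delta_2$ of all rescalings and all $g\in\Cont_c^\infty(\Delta_1)$. By \eqref{eq:Cacc}, some pair $(0,b_0)$ is admissible. If $(a,b)$ is admissible, then \eqref{eq:split} and the hypothesis show that solutions in $\Delta_N$ satisfy
\begin{equation}\label{eq:improved}
|\langle Dv,g\rangle|\le\|v\|_{\L^2(\Delta_N)}\bigl((C_N'+C\e^{-N}a)\|g\|_Z+C\e^{-N}b\|g\|_2\bigr).
\end{equation}
Now let $v$ be a solution in $\Delta_2$ only. Split $g$ by a partition of unity into $O(N^d)$ pieces supported in cubes $\Delta_{1/N}(Y)$ with $Y\in\Delta_1$. Since $\Delta_1(Y)\subset\Delta_2$, we can apply \eqref{eq:improved} to $v(Y+\delta_{1/N}\,\cdot)$ and the rescaled piece. By Lemma~\ref{lem:spaces}(i), cutting, rescaling and summing cost at most a factor $CN^m$ with $m=m(n)$. Hence
\[
\bigl(C_N''+CN^m\e^{-N}a,\ CN^m\e^{-N}b\bigr)
\]
is admissible. Fix $N$ with $CN^m\e^{-N}\le\frac12$. By induction, $(2C_N'',2^{-j}b_0)$ is admissible for every $j$. Let $j\to\infty$.
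\end{proof}

\begin{prop}\label{prop:nec}
\begin{enumerate}[(i)]
\item Let $2<p<\infty$. If $\nabla_x\cH^{-1/2}$ or $(\lambda\nabla_x\cE_\lambda)$ is $\L^p$ bounded, then $\cH$ has $\PP1p$.
\item Let $2<p<\infty$. If \eqref{eq:reverse} or \eqref{eq:resSob} holds, then $\cH$ has $\PP0p$.
\item Let $1<p<2$. If \eqref{eq:reverse} or \eqref{eq:resSob} holds, then $\cH^\star$ has $\PP{-1}{p'}$.
\item Let $1\le p<2$. If $(\cE_\lambda)$ or $(\lambda\nabla_x\cE_\lambda)$ is $\L^p$ bounded, or if $\nabla_x\cH^{-1/2}$ is of weak type $(p,p)$, then $\cH^\star$ has $\PP0{p'}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:roots}(ii), each hypothesis bounds $k[\cH]f$ or $\nabla_xk[\cH]f$ at times later than the support of $f\in\Cont_c^\infty$, where $k$ is one of $\e^{-\sigma}$, $k_0$, $k_0'$. In each case $k$ is smooth and has no zeros on $(0,\infty)$. Extend $1/k$ from $[1,12]$ to a smooth $8\pi$-periodic function $\sum_mc_me_m$, where $e_m(t)=\e^{\mathrm imt/4}$. The $c_m$ decrease rapidly. By \eqref{eq:calc},
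\begin{equation}\label{eq:modul}
\cG f(t)=\sum_{m\in\Z}c_me_m(t)\,k[\cH](\overline{e_m}f)(t),
\end{equation}
provided that $1\le t-s\le12$ for all times $s$ in the support of $f$. Multiplication by $\overline{e_m}$ is isometric on $\L^p$ and has norm $O(1+|m|)$ for $\|\cdot\|_{1,p}$.

For (i) and (ii), use \eqref{eq:modul} on $\Delta_1$ with $f=\Div_xF$, where $F$ is as in Lemma~\ref{lem:test}. We obtain
\[
\|\nabla_x\cG f\|_{\L^p(\Delta_1)}\lesssim\|f\|_p\qquad\text{and}\qquad\|\cG f\|_{\L^p(\Delta_1)}\lesssim\|f\|_{1,p},
\]
respectively. Both right-hand sides are at most $C_L\|F\|_{\Cont^2}$, so Lemma~\ref{lem:test} applies.

For (iii) and (iv), we apply Lemma~\ref{lem:test} to $\cH^\star$, with time reversed. We have to estimate
\[
\langle\cG^\star\Div_xF,g\rangle=\langle\Div_xF,\cG g\rangle=-\langle F,\nabla_x\cG g\rangle
\]
for $F\in\Cont_c^\infty(Q_L\times(5,8))^n$ and $g\in\Cont_c^\infty(\Delta_1)$. Formula \eqref{eq:modul} with $f=g$ is valid on $U=Q_{L+1}\times(4,9)$. In (iii) it gives $\|\cG g\|_{\L^p(U)}\lesssim\|g\|_{1,p}$. Under the first two hypotheses of (iv), it bounds $\|\cG g\|_{\L^p(U)}$ or $\|\nabla_x\cG g\|_{\L^p(U)}$ by $C\|g\|_p$. These bounds suffice.

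Under the weak type hypothesis, Kolmogorov's inequality gives
\[
\int_U|\nabla_x\cG g|^{1/2}\le\sum_m|c_m|^{1/2}\int_U|\nabla_x\cH^{-1/2}(\overline{e_m}g)|^{1/2}\le C_L\|g\|_p^{1/2}.
\]
As $\cG g$ is a solution in $U$, \eqref{eq:GS} and a covering yield $\|\nabla_x\cG g\|_{\L^2(Q_L\times(5,8))}\le C_L'\|g\|_p$, which again suffices.
\end{proof}

\begin{thm}\label{thm:crit}
We have
\[
p_-(\cH)=\pi_0(\cH^\star)',\quad p_+(\cH)=\pi_0(\cH),\quad q_+(\cH)=\pi_1(\cH),\quad r_-(\cH)=\pi_{-1}(\cH^\star)'.
\]
For $1<p<\infty$, conditions (a), (d), (e) of Theorem~\ref{thm:main}(1) are equivalent, and \eqref{eq:resSob} holds if and only if $r_-(\cH)<p<p_+(\cH)$. Moreover, Theorem~\ref{thm:main}(4) holds.
\end{thm}

\begin{proof}
Combine Corollary~\ref{cor:res} with Proposition~\ref{prop:nec}. For $1<p<2$, the $\L^p$ boundedness of each of $(\cE_\lambda)$, $(\lambda\nabla_x\cE_\lambda)$, $(\lambda\D\cE_\lambda)$ is equivalent to $\PP0{p'}$ for $\cH^\star$, and \eqref{eq:resSob} is equivalent to $\PP{-1}{p'}$ for $\cH^\star$. For $2<p<\infty$, the $\L^p$ boundedness of either gradient family is equivalent to $\PP1p$ for $\cH$. By duality, $\PP0p$ for $\cH$ is equivalent to the $\L^p$ boundedness of $(\cE_\lambda)$. The latter implies \eqref{eq:resSob}, which in turn implies $\PP0p$. For $p=2$ all these bounds hold. Theorem~\ref{thm:open} now gives the first two assertions, and together with Lemma~\ref{lem:impl} it gives the last one.
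\end{proof}

\section{Boundedness of the Riesz transform and of the square root}\label{S7}

\subsection{Exponents below \texorpdfstring{$2$}{2}}

Part (ii) of the next theorem follows the strategy of \cite{Aus}, which is based on a Calder\'on--Zygmund decomposition of Sobolev functions. A parabolic version of that decomposition appears in \cite{DN}. Here we decompose $\Lambda u$ instead.

\begin{thm}\label{thm:below}
\begin{enumerate}[(i)]
\item If $1\le p<2$ and $\cH^\star$ has $\PP0{p'}$, then $\RH$ is of weak type $(p,p)$.
\item If $1<p<2$ and $\cH^\star$ has $\PP{-1}{p'}$, then $T_\cH$ is of weak type $(p,p)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\|\cdot\|_Z$ be $\|\cdot\|_p$ in (i) and $\|\cdot\|_{1,p}$ in (ii). We verify the hypothesis of Proposition~\ref{prop:CZ}. It is enough to treat $\cH$ itself, since the constants are the same for its rescalings. Let $b$ be as in that proposition.

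\emph{Step 1: The choice of $h$.} In (i), put $a=b$ and $h=\phi[\cH]a$. Lemma~\ref{lem:roots}(i) gives
\[
\RH(b-h)=\D\kappa[\cH]a.
\]

In (ii), fix $\chi\in\Cont_c^\infty(\Delta_1)$ equal to $1$ near the origin, and define $\Phi$ by $\Lambda(\chi\cK)=\delta_0-\Phi$, where $\delta_0$ is the Dirac mass. All derivatives of high order of $(1-\chi)\cK$ are integrable. So the Fourier transform of $\Phi=\Lambda((1-\chi)\cK)$ decays rapidly at infinity. It is also bounded near the origin, because $\chi\cK\in\L^1$. Hence $\Phi$ is bounded. Outside $\Delta_2$ we have $\Phi=-\Lambda(\chi\cK)$, and therefore $|\Phi|\lesssim\langle X\rangle^{-d-1}$. Put
\[
a=(\chi\cK)*b,\qquad h=\Phi*b+\Lambda\phi[\cH]a.
\]
Then $\Lambda a=b-\Phi*b$, so $a\in\EE$ and $b-h=\Lambda(1-\phi[\cH])a$. Lemma~\ref{lem:roots}(i) gives
\[
T_\cH(b-h)=\cH\kappa[\cH]a.
\]

In both cases $a$ is supported in $\Delta_2$ and $\|a\|_Z\lesssim1$. Proposition~\ref{prop:decay}(i) yields $\|\eta_k\phi[\cH]a\|_{1,2}\lesssim\e^{-|k|}$. By Lemma~\ref{lem:spaces}(ii) and the bound on $\Phi$,
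\[
\|\langle X\rangle^{\frac{d+1}2}h\|_2\lesssim1+\sum_k\langle k\rangle^{\frac{d+1}2}\e^{-|k|}\lesssim1.
\]

\emph{Step 2: The dyadic pieces of $\kappa[\cH]a$.} For $\lambda\in2^\Z$, let $\cH_\lambda$ have coefficients $A\circ\delta_\lambda$ and let $a_\lambda=a\circ\delta_\lambda$. With $\psi_\lambda$ from \eqref{eq:kappa}, put
\[
w_\lambda=\psi_\lambda[\cH_\lambda]a_\lambda,\qquad\tilde w_\lambda=\psi_\lambda'[\cH_\lambda]a_\lambda,\qquad c_k=\|\eta_kw_\lambda\|_{1,2}+\|\eta_k\tilde w_\lambda\|_{1,2}.
\]
Proposition~\ref{prop:decay}(i) gives
\[
c_k\lesssim\min(1,\lambda^{-2d-2})\sum_l\e^{-|k-l|}\|\eta_la_\lambda\|_Z.
\]
Only indices with $\|l\|<2/\lambda+1$ contribute, and $\|a_\lambda\|_Z\lesssim\lambda^{-d/p}\max(1,\lambda)$. By H\"older's inequality and Lemma~\ref{lem:spaces}(i), the sum $\sum_l\|\eta_la_\lambda\|_Z$ is at most $C\lambda^{-d}$ for $\lambda\le1$ and at most $C\lambda$ for $\lambda>1$. Consequently,
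\begin{equation}\label{eq:ck}
\begin{aligned}
&\sum_kc_k\lesssim\lambda^{-d},\qquad\sum_{\|k\|\ge4/\lambda}c_k\lesssim\lambda^{-d}\e^{-1/(2\lambda)}&&(\lambda\le1),\\
&\sum_kc_k\lesssim\lambda^{-2d-1}&&(\lambda>1).
\end{aligned}
\end{equation}

\emph{Step 3: The remainder in (i).} A change of variables gives
\[
\|\D\lambda\psi_\lambda[\lambda^2\cH]a\|_{\L^1(\Delta_8^c)}\le\lambda^d\sum_k\|\D(\eta_kw_\lambda)\|_{\L^1(\Delta_{8/\lambda}^c)}.
\]
By Lemma~\ref{lem:spaces}(ii), the $k$th term of the sum is at most $Cc_k$. If $\lambda\le1$ and $\|k\|<4/\lambda$, then $\Delta_{4/\lambda}(k)\subset\Delta_{8/\lambda}$, and the same lemma gives the better bound $C\lambda c_k$. By \eqref{eq:ck}, the left-hand side is at most $C\min(\lambda,\lambda^{-d-1})$. This is summable over $\lambda\in2^\Z$. The series \eqref{eq:kappa} converges in $\L^2$, so we may apply $\D$ termwise in the sense of distributions. Hence $\|\D\kappa[\cH]a\|_{\L^1(\Delta_8^c)}\lesssim1$.

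\emph{Step 4: The remainder in (ii).} By Theorem~\ref{thm:Kato}, the semigroup is uniformly bounded on $\EE$. So the series \eqref{eq:kappa} applied to $a$ converges in $\EE$, and we may apply $\cH$ termwise. We have
\[
\|\cH\lambda\psi_\lambda[\lambda^2\cH]a\|_{\L^1(\Delta_8^c)}=\lambda^{d-1}\|\tilde w_\lambda\|_{\L^1(\Delta_{8/\lambda}^c)}.
\]
For $\lambda\le1$, only the pieces $\eta_k\tilde w_\lambda$ with $\|k\|\ge4/\lambda$ contribute. By \eqref{eq:ck}, the right-hand side is at most $C\lambda^{-1}\e^{-1/(2\lambda)}$ for $\lambda\le1$ and at most $C\lambda^{-d-2}$ for $\lambda>1$. Hence $\|\cH\kappa[\cH]a\|_{\L^1(\Delta_8^c)}\lesssim1$.
\end{proof}

The strong bound for $\RH$ in the following corollary, and its dual consequence for $p>2$, were first obtained in \cite{BEK}.

\begin{cor}\label{cor:T}
$\RH$ is $\L^p$ bounded for $p_-(\cH)<p\le2$, and $T_\cH$ is $\L^p$ bounded for $r_-(\cH)<p<p_+(\cH)$.
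\end{cor}

\begin{proof}
For $p\le2$, use Theorems~\ref{thm:crit} and \ref{thm:below} and Marcinkiewicz interpolation. Let $2<p<p_+(\cH)$, so that $p'>p_-(\cH^\star)$. For $u\in\dot\EE$ and $g\in\L^2\cap\L^{p'}$, the identity \eqref{eq:form} gives
\[
|\langle\cH^{1/2}u,g\rangle|=|\langle\cH u,(\cH^\star)^{-1/2}g\rangle|\lesssim\|\D u\|_p\|\mathcal R_{\cH^\star}g\|_{p'}\lesssim\|\Lambda u\|_p\|g\|_{p'}.\qedhere
\]
\end{proof}

\subsection{Exponents above \texorpdfstring{$2$}{2}}

As in the elliptic theory \cite{She,AC}, we combine the reverse inequality for the adjoint with a bound for $\nabla_x\cH^{-1}\Div_x$. A comparison with the heat operator takes care of the non-local terms.

Let $f\in\L^2$ and $u=\cH^{-1/2}f\in\dot\EE$. For $\varphi\in\dot\EE$ we have $\langle\cH u,\varphi\rangle=\langle f,T_{\cH^\star}\Lambda\varphi\rangle$. In other words,
\begin{equation}\label{eq:heat}
\cH u=\Lambda h,\qquad\cH_0u=\Lambda h+\Div_x((A-I)\nabla_xu),\qquad h:=(T_{\cH^\star})^\star f.
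\end{equation}
If $2<p<p_+(\cH)$, then $p'>p_-(\cH^\star)\ge r_-(\cH^\star)$. So Corollary~\ref{cor:T} for $\cH^\star$ gives
\begin{equation}\label{eq:h}
\|h\|_p\lesssim\|f\|_p\qquad(2<p<p_+(\cH)).
\end{equation}

We use the following form of Shen's theorem \cite[Theorem 3.1]{She}; see \cite[Theorem 3.14 and Section 5]{AM} for spaces of homogeneous type. Let $S$ be linear and $\L^2$ bounded, and let $2<q<\infty$. Suppose that $|SF|$ satisfies \eqref{eq:RH} whenever $F$ is bounded, compactly supported and zero on $\Delta_{4r}(X)$. Then $S$ is $\L^p$ bounded for $2<p<q$.

\begin{thm}\label{thm:above}
$\RH$ is $\L^p$ bounded for $2<p<q_+(\cH)$.
\end{thm}

\begin{proof}
Choose $q\in(p,q_+(\cH))$. Then $\cH$ has $\PP1q$, so gradients of solutions satisfy \eqref{eq:RH}. The operator $S=\nabla_x\cH^{-1}\Div_x$ is $\L^2$ bounded, and $\cH^{-1}\Div_xF\in\dot\EE$ is a solution in every cube on which $F$ vanishes. By Shen's theorem, $S$ is $\L^p$ bounded.

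Let $f\in\L^2\cap\L^p$ and let $u$, $h$ be as in \eqref{eq:heat}. The function $u_0=\cH_0^{-1}\Lambda h\in\dot\EE$ satisfies $\|\D u_0\|_p\lesssim\|h\|_p$ and
\[
\cH(u-u_0)=(\cH_0-\cH)u_0=\Div_x((A-I)\nabla_xu_0).
\]
Hence $\nabla_xu=\nabla_xu_0+S((A-I)\nabla_xu_0)$, and so $\|\nabla_xu\|_p\lesssim\|h\|_p$. The second equation in \eqref{eq:heat} now gives $\|\D u\|_p\lesssim\|h\|_p$. We conclude by \eqref{eq:h}, which applies since $q_+(\cH)\le p_+(\cH)$.
\end{proof}

\subsection{Weak type above \texorpdfstring{$2$}{2}}

\begin{thm}\label{thm:weakabove}
If $2<p<\infty$ and $\nabla_x\cH^{-1/2}$ is of weak type $(p,p)$, then $\RH$ is $\L^p$ bounded.
\end{thm}

\begin{proof}
By interpolation and Proposition~\ref{prop:nec}(i), $\cH$ has $\PP1q$ for all $q\in(2,p)$. Thus $p\le q_+(\cH)$, and $p<p_+(\cH)$ by Theorem~\ref{thm:main}(4). Fix $q_1\in(p,p_+(\cH))$. By Corollary~\ref{cor:T}, $T_\cH$ is $\L^{q_1}$ bounded.

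The multipliers $\Lambda\cH_0^{-1}\Lambda$ and $\Lambda\cH_0^{-1}\Div_x$ are bounded on $\L^{p,\infty}$ by real interpolation. So \eqref{eq:heat}, \eqref{eq:h} and the hypothesis show that $T_\cH^{-1}=\Lambda\cH^{-1/2}$ is of weak type $(p,p)$. It is also $\L^2$ bounded. Splitting $f$ at height $\alpha$, we get for $2\le q\le p$ that
\[
|\{|T_\cH^{-1}f|>2\alpha\}|\lesssim\alpha^{-2}\int_{|f|>\alpha}|f|^2+\alpha^{-p}\int_{|f|\le\alpha}|f|^p\le\alpha^{-q}\|f\|_q^q,
\]
with a constant independent of $q$. We apply this to $f=T_\cH F$ and invoke Proposition~\ref{prop:weakstrong}. It yields
\[
\|F\|_q\le C\|T_\cH F\|_q\qquad(F\in\L^2\cap\L^q),
\]
uniformly for $q\in[\frac{2+p}2,p)$. Finally, let $f\in\L^2\cap\L^p$. Then $F=T_\cH^{-1}f$ belongs to $\L^2\cap\L^{p,\infty}\subset\L^q$ for these $q$. Letting $q\uparrow p$ gives $\|\RH f\|_p\simeq\|F\|_p\lesssim\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(4)]
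Part (4) and the equivalence of (a), (d), (e) in (1) are contained in Theorem~\ref{thm:crit}. Corollary~\ref{cor:T} and Theorem~\ref{thm:above} show that (a) implies (b), which implies (c). Assume (c), with $p\ne2$. If $p<2$, then $\cH^\star$ has $\PP0{p'}$ by Proposition~\ref{prop:nec}(iv). If $p>2$, then $\cH$ has $\PP1p$ by Theorem~\ref{thm:weakabove} and Proposition~\ref{prop:nec}(i). In both cases Theorems~\ref{thm:open} and \ref{thm:crit} give (a).

Each of the three conditions in (2) implies $\PP0\infty$ for $\cH^\star$, by Proposition~\ref{prop:nec}(iv). Conversely, this property implies all three, by Theorem~\ref{thm:below}(i) and Corollary~\ref{cor:res}(i).

In (3), the statement on \eqref{eq:resSob} is part of Theorem~\ref{thm:crit}. The range is sufficient for \eqref{eq:reverse} by Corollary~\ref{cor:T}. It is necessary by Proposition~\ref{prop:nec}(ii), (iii) and Theorems~\ref{thm:open} and \ref{thm:crit}.
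\end{proof}

\section{Real-valued coefficients}\label{S8}

Property $\PP0\infty$ is the scale-invariant local boundedness of solutions. For real $A$ it holds for both $\cH$ and $\cH^\star$, by Moser's theorem \cite{Mos} applied to real and imaginary parts. The next result therefore contains Theorem~\ref{thm:main}(5).

\begin{cor}
Suppose that $\cH$ and $\cH^\star$ have $\PP0\infty$. Then $\RH=(\nabla_x\cH^{-1/2},D_t^{1/2}\cH^{-1/2})$ is of weak type $(1,1)$, and \eqref{eq:reverse} holds for all $1<p<\infty$. For $1<p<\infty$, the operator $\RH$ is $\L^p$ bounded if and only if $p<q_+(\cH)$.
\end{cor}

\begin{proof}
The weak type bound is Theorem~\ref{thm:below}(i). Theorem~\ref{thm:crit} gives $p_-(\cH)=r_-(\cH)=1$ and $p_+(\cH)=\infty$. Now apply parts (1) and (3) of Theorem~\ref{thm:main}.
\end{proof}

\section{Sharpness}\label{S9}

By Theorem~\ref{thm:main}(4) and duality, every $\cH$ has $p_+(\cH)>2^\star$ and $p_-(\cH)<2_\star$, as was already shown in \cite{BEK}. Hence $\RH$ is always $\L^p$ bounded for $p\in[2_\star,2]$, and \eqref{eq:reverse} always holds for $p\in[2_{\star\star},2^\star]$ with $p>1$.

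Theorem~\ref{thm:crit} turns known irregular solutions into the optimality of three of these limits, in every dimension. For each $q>2^\star$ there are solutions that are not locally in $\L^q$, by Mooney \cite{Moo} for $n\ge2$ (see \cite[Section~9]{BEK}) and by Auscher, Egert and Kosmala \cite[Theorem 1.2]{AEK} for $n=1$. So $2_\star$ and $2^\star$ cannot be improved. For each $q>2$, Dong and Li \cite{DL} construct a real equation with $n=1$ and a solution whose gradient is not locally in $\L^q$. After adding dummy variables, this gives real operators with $q_+(\cH)\le q$ for every $n$.

The fourth limit $2_{\star\star}$ exceeds $1$ only if $n\ge3$. It is treated in Theorem~\ref{thm:main}(6), which we now prove.

\begin{proof}[Proof of Theorem~\ref{thm:main}(6)]
We have just seen that $r_-(\cH)\le2_{\star\star}$. Let $1<\mu<n/2$. By \cite[Theorem 2.2]{Moo}, in the form given in \cite[Section~9]{BEK}, there is an operator $\cH_\mu$ with a local weak solution $v$ on $\R^{n+1}$ such that
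\[
|v(x,t)|=(-t)^{-\mu/2}\bigl|w\bigl((-t)^{-1/2}x\bigr)\bigr|\qquad(t<0)
\]
for some $w\ne0$. By self-similarity, $W_rv\gtrsim r^{-\mu}$ on $\Delta_{r/2}$. Hence $\|W_rv\|_{\L^q(\Delta_1)}\gtrsim r^{d/q-\mu}$, and Proposition~\ref{prop:W} gives $\pi_{-1}(\cH_\mu)\le d/(\mu-1)$. As $\mu\uparrow n/2$, this bound tends to $2d/(n-2)=(2_{\star\star})'$. Let $\cH$ be the time reversal of $\cH_\mu^\star$. Then $r_-(\cH)=\pi_{-1}(\cH_\mu)'$, and the first assertion follows.

For the second assertion, write $x=(z,y)\in\R^2\times\R^{n-2}$. In dimension two we have $2_\star=4/3$. So \cite[Theorem 1.1(5)]{BEK} provides coefficients $A_1(z,t)$ whose operator $\cH_1$ has $p_-(\cH_1)>5/4$. Let $\cH$ have coefficients $\operatorname{diag}(A_1,I)$. Solutions of $\cH_1^\star$ are solutions of $\cH^\star$ that do not depend on $y$. Thus $p_-(\cH)\ge p_-(\cH_1)>5/4$ by Theorem~\ref{thm:crit}, and $p_-(\cH)_\star>1$ because $d\ge5$.

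Now let $v$ be a solution in $\Delta_5$ of a rescaling of $\cH^\star$, with $\|v\|_{\L^2(\Delta_5)}=1$. The coefficients do not depend on $y$. By difference quotients and \eqref{eq:Cacc}, all $y$-derivatives of $v$ are solutions in $\Delta_4$ and are bounded in $\L^\infty_t\L^2_x(\Delta_3)$. Sobolev's embedding in $y$ bounds $v$ in $\L^\infty_{t,y}\L^2_z(\Delta_2)$. As $z$ has two components, $W_rv\lesssim r^{-1}$ on $\Delta_1$. Together with $\|W_rv\|_{\L^2(\Delta_1)}\le1$, this gives
\[
\|W_rv\|_{\L^q(\Delta_1)}\lesssim r^{2/q-1}\qquad(2<q<\infty).
\]
By Proposition~\ref{prop:W}, $\pi_{-1}(\cH^\star)=\infty$, that is, $r_-(\cH)=1$.
\end{proof}

\section{Open problems}

The following questions are not addressed by our results.
\begin{enumerate}[(1.)]
\item \textbf{Restricted weak type:} When does $\RH$ map $\L^{p,1}$ into $\L^{p,\infty}$ at $p=p_-(\cH)$ or $p=q_+(\cH)$?
\item \textbf{Degenerate operators:} Does Theorem~\ref{thm:main} have an analogue in the weighted setting of \cite{AtEN,Baa}?
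\item \textbf{Domains:} Our arguments start from Theorem~\ref{thm:Kato}. Its analogue on cylindrical domains is the fifth problem in \cite[Section~10]{BEK}.
\end{enumerate}

\end{document}
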